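# Exon assembly with affine gap penalties in matrix multiplication time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sparse spliced alignment assembles a gene from $O(n)$ candidate exons by comparing them with a related gene of length $n$. Its fastest algorithms rest on semi-local string comparison. They run in near-quadratic time, but need a linear gap penalty. Tiskin asked whether the method extends to non-linear gap penalties and to real costs. We answer this question for affine penalties, and more generally for concave penalties with a constant number of linear pieces. For integer costs and a gap opening penalty at most $g$, we solve semi-local, cyclic and sparse spliced alignment in time $\tilde O((g+1)n^\omega)$, where $\omega$ is the exponent of matrix multiplication. When the substitution table is part of the input, we show that the semi-local problem is equivalent to Boolean matrix multiplication for bounded $g$, and to the $(\min,+)$-product for real costs. The main tool is a fast algorithm for multiplying by a matrix that is Monge up to an additive error.

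## 1 Introduction

*Spliced alignment* predicts the structure of a gene by choosing, among $k$ candidate exons in a DNA string $a$, the chain most similar to a known gene $b$. The strings have lengths $m$ and $n$, with $m=\Theta(n)$. Gelfand et al. [11] solved the problem in time $O(n^3)$. In the *sparse* case $k=O(n)$, the time was reduced to $O(n^{2.5})$ by Kent et al. [15], to $O(n^{2.25})$ and then $O(n^2\log^2 n)$ by Tiskin [21, 22], and to $O(n^2\log n)$ by Sakai [19]. These improvements use *semi-local* comparison, in which a string is aligned with all substrings of another at almost the cost of one alignment [6, 20, 22].

The speedups depend on an exchange argument. Two crossing alignments can swap their tails at no cost, so the matrix of alignment distances is Monge. This is true when the penalty for a gap is proportional to its length. Biological sequences, however, are normally compared under an *affine* penalty, which also charges for opening the gap. One alignment still takes quadratic time [12], but the exchange argument fails. Tiskin [21] left open whether his framework extends to non-linear gap penalties, or to arbitrary real costs.

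Under an affine penalty, direct dynamic programming solves the semi-local and spliced problems in time $O(n^3)$. The best bound we can derive from earlier work is $\tilde O(n^{(3+\omega)/2})$, for integer costs of constant size. It follows by merging distance matrices as in [6], using the bounded-difference product of Chi et al. [10].

In this paper we prove the following, for affine and concave piecewise linear penalties.

- With integer costs and opening penalty at most $g$, semi-local, cyclic and sparse spliced alignment can be solved in time $\tilde O((g+1)n^\omega)$. The substitution and gap extension costs may be polynomially large.
- For bounded $g$, the semi-local problem is equivalent to Boolean matrix multiplication, up to polylogarithmic factors. Cyclic and sparse spliced alignment are at least as hard as triangle detection.
- With real costs, the semi-local problem is equivalent to the general $(\min,+)$-product.

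So the near-quadratic bounds extend to affine penalties with bounded integer costs if and only if Boolean matrices can be multiplied in near-quadratic time. The converse reductions use a substitution table of size $\Theta(n^2)$. For a fixed alphabet we prove less, namely a reduction from clique detection. Strictly concave penalties, such as the logarithmic one, are not covered.

Our starting point is that a swap of tails reopens at most two gaps, so the Monge inequality holds up to an additive error $2g$. We show that such a matrix can be multiplied by an arbitrary matrix in time $\tilde O((g+1)n^\omega)$. The algorithm combines monotone matrix searching [2] with the idea, used by Bringmann et al. [7], of removing row and column offsets from a block so that its entries become small. Carmel et al. [8] and Chen [9] study a different relaxation, in which the violations of the Monge inequality are few. In our setting they may occur everywhere.

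## 2 Semi-local alignment with gap penalties

We write $[i:j]=\{i,\dots,j\}$, and $a[i:j]$ for the substring formed by characters $i+1,\dots,j$ of $a$. Logarithms are binary, and $\tilde O$ hides factors polylogarithmic in $n$.

An *alignment* consumes two strings from left to right by substitutions (one character of each), deletions (one character of $a$) and insertions (one character of $b$). A *gap* is a maximal sequence of consecutive deletions, or of consecutive insertions. Substitution costs, of either sign, are given by a table. A gap of length $l$ costs
$$\gamma(l)=\min_{1\le t\le p}\,(g_t+e_t\,l),\qquad 0\le g_t\le g,$$
where $p$ is a constant. The penalty is *affine* if $p=1$, and *linear* if $g=0$. The *distance* between two strings is the least total cost of an alignment, and a *score* is a negated cost. Unless stated otherwise, the costs and the parameters $g_t,e_t$ are integers of $O(\log n)$ bits.

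The *semi-local alignment problem* asks for the distances

- between each of $a,b$ and every substring of the other;
- between every prefix of one string and every suffix of the other.

The *cyclic alignment problem* [16] asks for the least distance between $b$ and a rotation of $a$. It reduces to the semi-local problem for $aa$ and $b$.

We use Gotoh's *alignment graph* [12, 13]. Each grid point $(i,j)\in[0:m]\times[0:n]$ carries $2p+1$ nodes, one for each *state*. There is a neutral state, and a deletion and an insertion state for each $t$. The edges are as follows:

- from $(i-1,j-1)$ to $(i,j)$ in the neutral state, at the substitution cost;
- from $(i-1,j)$ to $(i,j)$ in deletion state $t$, and from $(i,j-1)$ to $(i,j)$ in insertion state $t$, at cost $e_t$;
- within a grid point, from the neutral state to either state $t$ at cost $g_t$, and back at cost $0$.

We have $\gamma(l+l')\le\gamma(l)+\gamma(l')$, as one sees by using the piece of smaller slope for the whole gap. Hence splitting a gap never helps, and shortest paths between neutral nodes give the distances between the corresponding substrings.

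A *block* is the part of the graph over a rectangle of grid points. Its *inputs* are the nodes on its top and left sides, and its *outputs* are those on its bottom and right sides. Its *distance matrix* lists the shortest path lengths from inputs to outputs. The distance matrix of the whole graph contains the solution of the semi-local problem.

**Definition 1.** A matrix $B$ with finite entries is *$\delta$-Monge* if, for all $u<u'$ and $v<v'$,
$$B(u,v)+B(u',v')\le B(u,v')+B(u',v)+\delta .$$

**Lemma 1.** *Consider a block of height $h_1$ and width $h_2$, and fix one state for the inputs and one for the outputs. Index these nodes by the column minus the row of their grid point. The distance from input $u$ to output $v$ is finite exactly when $-h_1\le v-u\le h_2$. Every submatrix of finite distances is $2g$-Monge.*

*Proof.* A distance is finite exactly when the output is weakly below and weakly to the right of the input. Checking the four pairs of sides gives the stated condition.

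Let $u<u'$ and $v<v'$, and take shortest paths from $u$ to $v'$ and from $u'$ to $v$. Their endpoints lie around the boundary in the order $u,u',v',v$. The underlying grid is planar, so the paths share a grid point. Within a grid point, any change of state costs at most $g$. Swapping the tails there gives paths from $u$ to $v$ and from $u'$ to $v'$, at a total extra cost of at most $2g$. ∎

## 3 Fast multiplication by approximately Monge matrices

The *$(\min,+)$-product* is $(A\odot B)(i,v)=\min_u\,(A(i,u)+B(u,v))$. Let $\omega\ge2$ be any exponent for which $n\times n$ integer matrices can be multiplied in $O(n^\omega)$ arithmetic operations. One may take $\omega=2.372$ [3], and any $\omega>9/4$ by a recent preprint [18].

**Lemma 2 ([5]).** *The $(\min,+)$-product of two $d\times d$ matrices with entries in $[-\tau:\tau]\cup\{\infty\}$ can be computed in time $\tilde O((\tau+1)d^\omega)$.*

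We will prove the following theorem, in which the size of the entries plays no role.

**Theorem 1.** *Let $B$ be an $s\times s$ integer $\delta$-Monge matrix, where $s$ is a power of two. Let $A$ be any $r\times s$ matrix with integer or infinite entries. Then $A\odot B$ can be computed in time $\tilde O\big((\delta+1)(s^\omega+rs^{\omega-1})\big)$.*

Rows of $A$ that are entirely infinite can be discarded, and the other infinite entries replaced by a large integer. We therefore assume that $A$ is finite. Index $B$ by $[0:s-1]^2$, and put
$$\varepsilon=\delta\log s,\qquad \tau=\varepsilon+4\delta .$$
Fix a row $x$ of $A$, and let $y=x\odot B$. A pair $(u,v)$ is *tight* for $x$ if $x(u)+B(u,v)=y(v)$.

**Lemma 3.** *In time $O(s\log s)$ one can compute a nondecreasing function $\kappa$ such that*
$$x(\kappa(v))+B(\kappa(v),v)\le y(v)+\varepsilon\quad\text{for all } v .$$

*Proof.* We recurse on an interval of columns and an interval of allowed rows, both initially $[0:s-1]$. For the middle column $v$, let $\kappa(v)$ be an allowed row minimising $x(u)+B(u,v)$. The columns to the left keep the allowed rows $u\le\kappa(v)$, and those to the right keep the allowed rows $u\ge\kappa(v)$. Thus $\kappa$ is nondecreasing, and each level of recursion takes time $O(s)$.

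Suppose that $v'<v$, and that the allowed row $u>\kappa(v)$ is dropped. We have
$$B(\kappa(v),v')+B(u,v)\le B(\kappa(v),v)+B(u,v')+\delta,\qquad x(\kappa(v))+B(\kappa(v),v)\le x(u)+B(u,v).$$
Adding these gives $x(\kappa(v))+B(\kappa(v),v')\le x(u)+B(u,v')+\delta$. The case $v'>v$ is symmetric. So each restriction of the rows raises a column minimum by at most $\delta$, and a column undergoes at most $\log s$ restrictions. ∎

Define the *mass* of an index rectangle by
$$\mu([u:u']\times[v:v'])=B(u,v')+B(u',v)-B(u,v)-B(u',v').$$
Every mass is at least $-\delta$. Mass is additive when a rectangle is cut along a row or column shared by the two parts. If $R'\subseteq R$, then $R$ can be cut into $R'$ and at most four other rectangles, so
$$-\delta\le\mu(R')\le\mu(R)+4\delta. \tag{1}$$

A *square* of size $d$, where $d$ is a power of two, is an index set
$$Q=U\times V=[\alpha d:\alpha d+d-1]\times[\beta d:\beta d+d-1].$$
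The squares form a quadtree. Call $Q$ *flat* if
$$\big|\mu([\min U:u]\times[\min V:v])\big|\le\tau\quad\text{for all }(u,v)\in Q .$$
Flatness does not depend on $x$, and squares of size $1$ are flat. By (1), every square contained in a rectangle of mass at most $\varepsilon$ is flat.

An *antidiagonal* consists of the squares of one size with a common value of $\alpha+\beta$. We order it by increasing $\alpha$, so that rows increase and columns decrease.

**Lemma 4.** *On each antidiagonal, at most three non-flat squares contain a pair that is tight for $x$. Given $\kappa$ and the ordered list of non-flat squares on the antidiagonal, a set of at most three squares including them can be found in time $O(\log s)$.*

*Proof.* We may assume $d\ge2$. Call $U\times V$ *early* if $\max U\le\kappa(\min V)$, and *late* if $\min U\ge\kappa(\max V)$. No square is both. If $U\times V$ is not early, then every subsequent square $U'\times V'$ is late, because
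$$\min U'>\max U>\kappa(\min V)\ge\kappa(\max V').$$
The antidiagonal therefore consists of early squares, then at most one square that is neither, then late squares.

Let $Q=U\times V$ be late, and suppose that a subsequent square contains a tight pair $(u,v)$. Put $v'=\max V$ and $u'=\kappa(v')$. The rectangle $[u':u]\times[v:v']$ contains $Q$, and its mass equals
$$\big(x(u')+B(u',v')-x(u)-B(u,v')\big)+\big(x(u)+B(u,v)-x(u')-B(u',v)\big).$$
The first term is at most $\varepsilon$ by Lemma 3, and the second is at most $0$ by tightness. Hence $Q$ is flat. It follows that, among the late non-flat squares, only the first can contain a tight pair.

Now let $Q$ be early, and suppose that a preceding square contains a tight pair $(u,v)$. Put $v'=\min V$ and $u'=\kappa(v')$. The rectangle $[u:u']\times[v':v]$ contains $Q$, and its mass is given by the same expression. So, among the early non-flat squares, only the last can contain a tight pair.

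These two squares, and the possible one between them, are found by binary search. ∎

**Algorithm 1 (Approximately Monge multiplication).**

**Input:** matrices $A$, $B$ as in Theorem 1.

**Output:** the product $A\odot B$.

**Description.**

*First phase.* Test every square for flatness, and list the non-flat squares on each antidiagonal. If the whole matrix is flat, assign all rows of $A$ to it. Otherwise, apply Lemma 3 to each row $x$, and then Lemma 4 to each antidiagonal of each size. Assign $x$ to the flat children of all the squares found.

Every pair that is tight for $x$ now lies in a flat square to which $x$ is assigned. Indeed, take the largest flat square containing the pair. Either it is the whole matrix, or its parent is non-flat and is found by Lemma 4.

*Second phase.* Consider a flat square $U\times V$ of size $d$, with first row $u_0$ and first column $v_0$. On this square,
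$$B(u,v)=B(u,v_0)+\big(B(u_0,v)-B(u_0,v_0)\big)+B'(u,v),\qquad |B'(u,v)|\le\tau .$$
For each assigned row $x$, let $x'(u)=x(u)+B(u,v_0)-c_x$ for $u\in U$, where $c_x$ is chosen so that $\min x'=0$. An entry $x'(u)>2\tau$ cannot attain a minimum in $x'\odot B'$, so we replace it by $\infty$.

Multiply the vectors $x'$ by $B'$ using Lemma 2, in groups of $d$. Restoring the offsets gives $\min_{u\in U}(x(u)+B(u,v))$ for each $v\in V$. The required value $y(v)$ is the least of the values obtained for $x$ and $v$.

**Cost analysis.**

*First phase.* The flatness tests take time $O(s^2\log s)$. There are fewer than $2s/d$ antidiagonals of size $d$. Hence each row takes time $O(s\log s)$, and is assigned to $O(s/d)$ squares of size $d$.

*Second phase.* A square of size $d$ with $r_Q$ assigned rows takes time $\tilde O\big((\delta+1)(d^\omega+r_Qd^{\omega-1})\big)$. There are $(s/d)^2$ such squares, and $\sum_Q r_Q=O(rs/d)$. Their total cost is
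$$\tilde O\big((\delta+1)(s^2+rs)\,d^{\omega-2}\big).$$
Summing over the sizes $d\le s$ proves Theorem 1. ∎

## 4 Semi-local string comparison

To *propagate* a vector through a block is to multiply it by the distance matrix of the block.

**Lemma 5.** *Given the distance matrix of a block with sides at most $h$, one can propagate $r$ vectors through the block in time $\tilde O\big((g+1)(h^\omega+rh^{\omega-1})\big)$.*

*Proof.* Treat each of the $O(1)$ pairs of states separately. By Lemma 1, the finite entries form a band, whose boundary consists of $O(1)$ segments of length $O(h)$. Partition the band into the maximal quadtree squares contained in it. The parent of each such square meets the boundary, so there are $O(h/s)$ of size $s$. Each is $2g$-Monge. By Theorem 1, the squares of size $s$ cost $\tilde O\big((g+1)(h/s)(s^\omega+rs^{\omega-1})\big)$ in total. Now sum over $s=O(h)$. ∎

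Suppose that a block is cut into a grid of smaller blocks with known distance matrices. We can propagate vectors through it by visiting the smaller blocks in row-major order. Each of them reads the current values at its inputs, and lowers the values at its outputs accordingly.

Correctness follows by induction on this order. A path ending in a smaller block stays in it after first entering it. Its first node there is an input of that block, and is either the start of the path or an output of an earlier block.

An interval $[t2^\ell:(t+1)2^\ell]$ is *canonical* of level $\ell$. A *canonical block* of level $\ell$ is a product of two such intervals, clipped to the grid, and having positive height and width.

**Algorithm 2 (Semi-local alignment).**

**Input:** strings $a$, $b$ and their alignment costs.

**Output:** the distance matrices of all canonical blocks, including the whole graph.

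**Description.** Blocks of level $0$ have constant size, and are processed directly. A block of level $\ell>0$ consists of at most four blocks of level $\ell-1$. For each of its inputs, form the vector that is $0$ at this input and $\infty$ elsewhere. Propagate these vectors together through the smaller blocks by Lemma 5. The results are the rows of the distance matrix.

**Cost analysis.** Put $h=2^\ell$. There are $O((n/h)^2)$ blocks of level $\ell$, each with $O(h)$ inputs. The level therefore takes time $\tilde O((g+1)n^2h^{\omega-2})$. Summing over the $O(\log n)$ levels gives the following.

**Theorem 2.** *Semi-local and cyclic alignment can be solved in time $\tilde O((g+1)n^\omega)$.*

## 5 Sparse spliced alignment

A *candidate exon* is an interval $[i:j]$ with $i<j$, identified with the substring $a[i:j]$. A *chain* is the concatenation, from left to right, of zero or more non-overlapping candidate exons. We seek the chain of least distance to $b$. A gap may continue across a junction of exons.

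The *profile* of a string is the vector of distances, in its alignment graph with $b$, from the neutral node at $(0,0)$ to all nodes of the last row. Let $H_{i,j}$ be the matrix of distances from row $i$ to row $j$ of the alignment graph of $a$ and $b$. Appending $a[i:j]$ to a string multiplies its profile by $H_{i,j}$. Moreover, $H_{i,j}=H_{i,c}\odot H_{c,j}$ for $i\le c\le j$.

Let $S_j$ be the elementwise minimum of the profiles of all chains within $a[0:j]$. Then $S_0$ is the profile of the empty string, and
$$S_j=\min\Big(S_{j-1},\ \min_{\text{exons }[i:j]}S_i\odot H_{i,j}\Big). \tag{2}$$

To use Lemma 5, we must evaluate the products in (2) in batches. We do so by moving vectors along canonical intervals.

- The *ascending route* of $i>0$ starts at $i$, and repeatedly adds the largest power of two dividing the current point, while staying within $[0:m]$. The ascending route of $0$ is the single point $0$.
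- The *descending route* of $j$ leads from $0$ to $j$ by adding the binary digits of $j$, most significant first.

Each step is a canonical interval, and a route has at most one step of each level.

The *apex* of an exon $[i:j]$ is its point $c$ divisible by the highest power of two, or $c=0$ if $i=0$. It lies on both the ascending route of $i$ and the descending route of $j$. This is clear for $i=0$. Otherwise, let $2^e$ be the largest power of two dividing $c$, so that $c-2^e<i\le c\le j<c+2^e$. Then $c$ is obtained by clearing the last $e$ bits of $j$. Also, an ascending step from a point strictly between $c-2^e$ and $c$ has length dividing $2^e$, so it cannot pass over $c$.

**Algorithm 3 (Spliced alignment).**

**Input:** strings $a$, $b$, their alignment costs, and $k$ candidate exons in $a$.

**Output:** a chain of least distance to $b$.

**Description.**

*First phase.* Run Algorithm 2.

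*Second phase.* For each $i$, a vector $L_i$ travels along the ascending route of $i$. For each $j\ge1$, a vector $R_j$, initially infinite and located at $0$, travels along the descending route of $j$. To *transfer* an exon $[i:j]$ is to replace $R_j$ by $\min(R_j,L_i)$. For $c=0,\dots,m$, do the following.

1. Transfer every exon $[i:j]$ with apex $c$ and $i<c$.
2. If $c>0$, set $S_c=\min(S_{c-1},R_c)$. Then set $L_c=S_c$.
3. Transfer every exon $[i:j]$ with apex $c$ and $i=c$.
4. For each $\ell$, collect the vectors whose next step is $[c:c+2^\ell]$. Multiply them together by $H_{c,c+2^\ell}$, by propagating them through the row of level-$\ell$ canonical blocks over this interval. The inputs on the left side, below the top row, start at $\infty$.

By induction on $c$, after step 3 the vectors located at $c$ satisfy
$$L_i=S_i\odot H_{i,c},\qquad R_j=\min_{\text{exons }[i:j]\text{ with apex at most }c}S_i\odot H_{i,c}.$$
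All exons ending at $c$ are transferred before step 2, so this step evaluates (2). The least distance is the entry of $S_m$ at the neutral node of column $n$.

To recover the chain, trace this entry backwards. If an entry of $S_j$ equals that of $S_{j-1}$, move to $S_{j-1}$. Otherwise, compute the distances to its node from rows $j-1,j-2,\dots$ by ordinary dynamic programming. Stop at the first exon $[i:j]$ that attains the entry in (2), and continue from the attaining entry of $S_i$.

**Cost analysis.** The first phase is bounded by Theorem 2. The transfers take time $O(kn)$. Recovering the chain takes time $O(mn)$, since each row is scanned at most twice.

Consider step 4 on level $\ell$, with $h=2^\ell$. There are $O(n/h)$ intervals, each carrying $O(n/h)$ blocks. Their batches contain at most $2m+1$ vectors in total. By Lemma 5, the level takes time
$$\tilde O\Big((g+1)\,\frac nh\Big(\frac nh\,h^\omega+nh^{\omega-1}\Big)\Big)=\tilde O\big((g+1)n^2h^{\omega-2}\big).$$

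**Theorem 3.** *Spliced alignment with $k$ candidate exons can be solved in time $\tilde O((g+1)n^\omega)+O(kn)$.*

Algorithms 2 and 3 depend on the cost model only through Lemma 5. This gives three variants.

**Corollary 1.** *Let $c\ge2$. Semi-local, cyclic and sparse spliced alignment can be solved in time $\tilde O(n^c)$ in each of the following cases:*

1. *costs are integers, $g=O(1)$, and Boolean matrices can be multiplied in time $\tilde O(n^c)$;*
2. *costs are real, and the real $(\min,+)$-product can be computed in time $\tilde O(n^c)$;*
3. *costs are real, $g=0$, and $c=2$.*

*Proof.* It suffices to prove Lemma 5 with the bound $\tilde O(h^c+rh^{c-1})$. In case 1 we have $\tau=O(\log n)$, and we replace Lemma 2 by one Boolean product for each pair of finite values. In case 2 we multiply directly, in groups of $h$ vectors. In case 3 we have $\varepsilon=0$, so Lemma 3 alone computes each product exactly. ∎

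For the semi-local problem, case 3 is known [6, 20]. In case 2, the Las Vegas algorithm of Alman and Vassilevska Williams [4] gives $c=2.998$.

## 6 Reductions from matrix multiplication

In this section we maximise scores, and every gap has the same penalty regardless of its length. For the semi-local and cyclic problems, any extension penalty $e$ can be added afterwards. If we also subtract $2e$ from each substitution score, all alignments of two given strings change by the same amount.

**Theorem 4.** *The Boolean product of two $n\times n$ matrices reduces in time $O(n^2)$ to semi-local alignment of strings of length $\Theta(n)$, with an affine penalty and integer costs of constant size. The real $(\min,+)$-product reduces in the same way to the problem with real costs. Hence, for $c\ge2$:*

1. *semi-local alignment with integer costs and bounded $g$ is solvable in time $\tilde O(n^c)$ if and only if Boolean matrix multiplication is;*
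2. *semi-local alignment with real costs is solvable in time $\tilde O(n^c)$ if and only if the real $(\min,+)$-product is.*

*Proof.* After negating, shifting and scaling, it suffices to compute $\max_r(A(i,r)+B(r,j))$ for matrices with entries between $0$ and $1$. For Boolean matrices, the product entry is $1$ exactly when this maximum is $2$. Let
$$a=\sharp\,x_1y_1\,\sharp\,x_2y_2\,\sharp\cdots\sharp\,x_ny_n\,\sharp,\qquad b=x'_1\,\natural\,x'_2\,\natural\cdots\natural\,x'_n\,\natural\,y'_1\,\natural\cdots\natural\,y'_n ,$$
where distinct symbols denote distinct characters. The pair $(x_r,x'_i)$ scores $5+A(i,r)$, and the pair $(y_r,y'_j)$ scores $5+B(r,j)$. All other pairs score $-19$, and the gap penalty is $9$.

Consider an optimal alignment of $a$ with the substring $x'_i\cdots y'_j$. It has no substitution of score $-19$, since replacing one by a deletion and an insertion adds at most two gaps. Hence it begins and ends with a gap, and no two substitutions are consecutive. Let $t$ be the number of substitutions.

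- If $t=0$, the score is at most $-18$.
- If $t=1$, there are at least two gaps of deletions and one of insertions. The score is at most $-21$.
- If $t\ge3$, the score is at most $6t-9(t+1)\le-18$.
- If $t=2$ and there are at least four gaps, the score is at most $-24$.

The remaining case has two substitutions and three gaps. The outer gaps must delete the end characters of $a$, so the substitutions use $x'_i$ and $y'_j$. The middle gap then consists of insertions, so the substitutions use adjacent characters $x_r,y_r$ of $a$. Such an alignment exists for every $r$, and scores $-17+A(i,r)+B(r,j)$. The optimal score is therefore $-17+\max_r(A(i,r)+B(r,j))$.

The two equivalences now follow from Corollary 1. ∎

Cyclic and spliced alignment optimise a single number, so here we start from a decision problem.

**Theorem 5.** *The following reductions lead to cyclic alignment, and also to sparse spliced alignment.*

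1. *Detecting a triangle in a graph on $N$ vertices reduces in time $O(N^2)$ to strings of length $\Theta(N)$, with substitution scores in $\{1,-2\}$ and gap penalty $1$.*
2. *For fixed $q$, detecting a clique of size $3q$ in a graph on $N$ vertices reduces in time $O(N^{q+1})$ to strings of length $O(N^{q+1})$ over seven characters, with match score $1$, mismatch score $-1$ and gap penalty $4$.*

*Proof.* See Appendix. ∎

Part 2 uses the reduction from cliques to triangles of Nešetřil and Poljak [17], in the style of Abboud et al. [1]. It turns an $O(n^c)$ algorithm for one fixed scoring scheme into an $O(N^{c(q+1)})$ algorithm for cliques of size $3q$. A refutation of the usual hardness hypothesis for cliques has been announced (see the references in [14]), so we claim no lower bound from this part.

## 7 Conclusions

Under affine gap penalties with bounded integer opening cost, semi-local, cyclic and sparse spliced alignment can be solved in matrix multiplication time. For the semi-local problem with a general substitution table, this is the exact complexity up to polylogarithmic factors: the problem is equivalent to Boolean matrix multiplication. Real costs leave the linear case near-quadratic, but make the affine case equivalent to the $(\min,+)$-product.

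Two questions remain open. Over a fixed alphabet the input has only $O(n)$ bits, and a faster algorithm may exist. Under a strictly concave penalty, the number of states grows with $n$, and our bounds do not apply.

## Appendix: Proof of Theorem 5

Both parts use one construction. Let $G$ be a simple graph, and let every gap have penalty $g\ge1$. For each vertex $v$ and each *type* $\sigma\in[1:4]$, we will choose *words* $X^\sigma_v$ and $Y^\sigma_v$ of a common length $L$. No word contains the character $\diamond$, or begins with $\sharp$ or $\natural$. Put
$$a=\prod_v\big(Y^4_v\diamond Y^1_v\,\natural^L\big)\ \prod_v\big(Y^2_v\,Y^3_v\,\natural^L\big),$$
$$b=\diamond\,\sharp^L\ \prod_r\big(X^1_r\,X^2_r\,\sharp^L\big)\ \prod_r\big(X^3_r\,X^4_r\,\sharp^L\big).$$
The displayed strings $\sharp^L$ and $\natural^L$ are *separators*.

Words $X^\sigma_r$ and $Y^\sigma_v$ are *compatible* if $\sigma\ne3$ and $r,v$ are adjacent, or if $\sigma=3$ and $r=v$. A *run* is a gap-free alignment of a substring of $aa$ with a substring of $b$. It is *perfect* if it aligns exactly one displayed word $X^\sigma_r$ with exactly one displayed compatible word $Y^\sigma_v$. We require two properties.

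- **(A)** The character $\diamond$ scores $1$ against itself, and less than $0$ against any other. Every substitution involving $\sharp$ scores at most $-\lambda$, where $\lambda\ge1$ and $\lambda L>g$.
- **(B)** A run that avoids the first character of $b$ scores at most $g$, with equality exactly when it is perfect.

**Lemma 6.** *Under (A) and (B), every alignment of a rotation of $a$ with $b$ scores at most $1-g$. This score is attained if and only if $G$ has a triangle.*

*Proof.* The string $b$ begins with $\diamond\sharp^L$ and ends with $\sharp^L$. Cutting these parts off a run, and applying (A) and (B), gives three facts.

- A run that includes the first character of $b$ scores at most $1$, with equality only for the single pair $(\diamond,\diamond)$.
- A run covering all of $b$ scores at most $1+g-2\lambda L<1-g$.
- A run that includes the last character of $b$ has negative score.

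In particular, every run scores at most $g$, and an alignment without gaps scores less than $1-g$.

An alignment with $t\ge1$ gaps consists of runs $\rho_0,\dots,\rho_t$, possibly empty, alternating with the gaps. Its score is
$$\operatorname{score}(\rho_0)+\operatorname{score}(\rho_t)+\sum_{0<l<t}\big(\operatorname{score}(\rho_l)-g\big)-g\ \le\ 1-g .$$
Equality holds exactly when $\rho_0=(\diamond,\diamond)$, the run $\rho_t$ is empty, and all other runs are perfect.

Suppose that equality holds. The rotation then has the form $\diamond Y^1_i\cdots Y^4_i$ for some vertex $i$. A perfect run cannot begin with a separator, and each gap skips characters of only one string. So whenever the next unused character of one string belongs to a separator, the next gap skips characters of that string, and the other string does not advance. This forces the following sequence.

1. After $\rho_0$, the gap skips part of $b$. Hence $\rho_1$ aligns $Y^1_i$ with some $X^1_r$, and $r$ is adjacent to $i$.
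2. The next gap skips part of the rotation. Hence $\rho_2$ aligns $X^2_r$ with some $Y^2_j$, and $j$ is adjacent to $r$.
3. The next gap skips part of $b$. Hence $\rho_3$ aligns $Y^3_j$ with $X^3_j$.
4. The next gap skips part of the rotation. Hence $\rho_4$ aligns $X^4_j$ with some $Y^4_{i'}$, and $i'$ is adjacent to $j$.
5. The next gap skips part of $b$. The next character of the rotation, if there were one, would be $\diamond$, which cannot begin a perfect run. Hence the rotation is exhausted, and $i'=i$.

Thus $i,r,j$ form a triangle. Conversely, for a triangle $i,r,j$, the alignment just described exists and scores $1+4g-5g=1-g$. ∎

For spliced alignment, take the string $aa$. Let the candidate exons be its substrings of length $|a|$ that start in the first copy of $a$. They all overlap, so a non-empty chain is a single rotation. The empty chain scores $-g$. Hence the threshold $1-g$ again detects a triangle. It remains to construct the words.

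*Part 1.* Take $L=g=1$ and $\lambda=2$, and let all the words be distinct new characters. Compatible pairs and the pair $(\diamond,\diamond)$ score $1$, and all other pairs score $-2$. Property (A) is clear.

In $b$, the types of adjacent words are $(1,2)$ or $(3,4)$. In $aa$, they are always $(2,3)$. So a run avoiding the first character of $b$ has no two consecutive positive substitutions. If it has $l\ge1$ positive substitutions, it scores at most $l-2(l-1)\le1$. Equality holds only when the run is a single compatible pair. This proves (B).

*Part 2.* Let the given graph have vertex set $[1:N]$, and let $\Gamma(T)$ be the set of common neighbours of a vertex set $T$. The vertices of $G$ are the cliques of size $q$, and cliques $S,T$ are adjacent if $S\subseteq\Gamma(T)$. Then $G$ has a triangle exactly when the given graph has a clique of size $3q$.

The alphabet is $\{z_1,z_2,z_3,z_4,\diamond,\sharp,\natural\}$. Take $g=4$, $\lambda=1$ and $L=2N+4$. For each type $\sigma$, write $z=z_\sigma$, and put $T'=T$ if $\sigma=3$ and $T'=\Gamma(T)$ otherwise. Define
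$$X^\sigma_S=zz\,\xi_1\cdots\xi_N\,zz,\qquad \xi_h=\begin{cases}\sharp z&\text{if }h\in S,\\ z\sharp&\text{otherwise,}\end{cases}$$
$$Y^\sigma_T=zz\,\eta_1\cdots\eta_N\,zz,\qquad \eta_h=\begin{cases}zz&\text{if }h\in T',\\ z\natural&\text{otherwise.}\end{cases}$$
These words are compatible exactly when $S\subseteq T'$. The strings $a$ and $b$ have length $O(N^{q+1})$. Property (A) holds because $\sharp$ does not occur in $a$.

We prove (B) by induction on the length of the run. If the run contains $L$ consecutive mismatches, it scores at most $4+4-L<4$. If it contains no match, it scores at most $0$.

In the remaining case, all its matches lie between two consecutive separators in each string. In $b$ such a stretch has types $\{1,2\}$ or $\{3,4\}$, and in $aa$ it has types $\{4,1\}$ or $\{2,3\}$. The two stretches share exactly one type $\sigma$. So all matches lie within one word $X^\sigma_S$ and one word $Y^\sigma_T$.

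Count $z$ as $+1$ and $\sharp$ as $-1$. The prefix sums of $X^\sigma_S$ start at $0$, end at $4$, and otherwise lie in $[1:3]$. Mismatches outside this word only lower the score. Hence the run scores at most $4$, with equality exactly when it covers precisely $X^\sigma_S$ and matches every $z$ in it.

In that case the first and last characters of $X^\sigma_S$ are matched within $Y^\sigma_T$, which has the same length. The two words are therefore aligned position by position. In this position, every $z$ of $X^\sigma_S$ is matched exactly when $S\subseteq T'$. This proves (B), and completes the proof of Theorem 5. ∎
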